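\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global Asymptotic Equivalence to Quantum Gaussian White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when $n$ copies of a smooth parametric family of quantum states are asymptotically equivalent, on the whole parameter space, to a signal in quantum Gaussian noise. The signal and the noise may depend on $n$ in any way. Such an approximation exists if and only if the parameter space has a short map into Hilbert space which preserves a certain family of curvature forms. The condition holds for all one-parameter models and all real models. It fails on every open set of states of given rank, so the known local Gaussian approximations of these models have no global version. For holomorphic families of pure states it becomes Calabi's criterion for K\"ahler immersions. We also prove a global nonparametric equivalence with a noncommutative limit. A pure stationary Gaussian time series with squeezing spectrum $\zeta$ of Sobolev smoothness $\alpha>1/2$ is asymptotically equivalent to quantum white noise with signal $(\zeta^l/\sqrt{2l})_{l\ge1}$. No white noise approximation exists for general mixed series, or for bivariate series, whether pure or gauge invariant.
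\end{abstract}

\tableofcontents

\section{Main Results}

\subsection{Introduction}

Gaussian approximations of statistical experiments come in two strengths. A local approximation holds in a shrinking neighborhood of a known point, and its noise depends on that point. A global approximation replaces the entire experiment by a signal in noise of known law, and so applies to every decision problem with bounded loss. In classical statistics one passes from the first to the second by a variance stabilizing transformation and a preliminary estimator \cite{LC75,GN98}. For density estimation the signal is the square root of the density \cite{N96}. For a stationary Gaussian sequence it is the logarithm of the spectral density \cite{GNZ10}.

The local theory has a well developed quantum counterpart. Local asymptotic normality (LAN) in the quantum Le Cam distance is known for qubits and finite dimensional states \cite{GK06,KG09}, for states of low rank \cite{LN24}, and for unitary orbits \cite{YT26}. See \cite{GJ07} for a weak version and \cite{GKG26} for Markov chains. Butucea, Gu\c{t}\u{a} and Nussbaum \cite{BGN18} approximate ensembles of infinite dimensional pure states by quantum white noise, again locally.

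Nussbaum and Szko{\l}a \cite{NS25} obtained a global result for a gauge invariant Gaussian time series with quantum spectral density $a$. When the series is $d$-dependent, it is asymptotically equivalent to
\begin{equation}\label{NS}
dY_\omega=\operatorname{arccosh}(a(\omega))\,d\omega+(2\pi/n)^{1/2}dW_\omega .
\end{equation}
Here the limit is classical. This leaves the question of whether noncommutative models have variance stabilizing transformations.

The present paper answers this question for smooth parametric tensor product models, and then for several nonparametric classes of time series. A classical transformation has to preserve a Riemannian metric, which is always possible. A quantum transformation has to preserve curvature forms as well. Rapid oscillation of the signal can increase the metric at will, as in Nash's $C^1$ embedding theorem \cite{Na54}, but it cannot change the curvature. These two facts give a necessary and sufficient condition.

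Global conversions between tensor powers of group orbits are studied in \cite{YMST24,YT26} by means of quantum geometric tensors, which are close relatives of the measure (\ref{mu}) below. There both families are prescribed, whereas our problem is the existence of the second family. A symplectic version of Nash's theorem appears in \cite{DL02}. Other borrowed tools are credited where they are used.

\subsection{Gaussian shift experiments}

Let $\hat a$ be the annihilation operator of one mode. For $0\le t<1$ let $\tau_t=(1-t)\sum_{l\ge0}t^l|l\rangle\langle l|$ be the thermal state, and for $w\in\C$ put
\begin{equation}\label{Phi}
\Phi(t,w)=e^{z\hat a^*-\bar z\hat a}\,\tau_t\,e^{\bar z\hat a-z\hat a^*},\qquad
z=c(t)^{1/2}w,\qquad c(t)=\frac{1+\sqrt t}{1-\sqrt t}.
\end{equation}
Let $\Phi(1,w)$ be the classical law of $w+\xi$, where $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ are independent $N(0,1/8)$.

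Let $T=(t_j)$ be a finite or infinite sequence in $[0,1]$, also regarded as a diagonal operator on $\ell^2$. For $w\in\ell^2$ put $\Phi(T,w)=\bigotimes_j\Phi(t_j,w_j)$. This is a normal state on the tensor product algebra formed with respect to $\Phi(T,0)$. A \emph{Gaussian shift experiment} is a family
\[
\cG=(\Phi(T,w(\theta)),\ \theta\in\Theta)
\]
with an arbitrary map $w:\Theta\to\ell^2$, called the signal. Not even measurability of $w$ is assumed.

The case $T=1$ is classical white noise, such as (\ref{NS}). The case $T=0$ consists of coherent states and is the quantum white noise of \cite{BGN18}; here $\ell^2$ may be replaced by any separable Hilbert space. By Williamson's normal form, the definition also covers every family of Gaussian states on finitely many modes with known covariance and unknown mean.

\subsection{Quantum Le Cam distance}

For experiments $\cE=(\rho_\theta)$ and $\mathcal F=(\sigma_\theta)$ with the same parameter set, let
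\[
\delta(\cE,\mathcal F)=\inf_\Lambda\sup_\theta\|\Lambda\rho_\theta-\sigma_\theta\|_1,\qquad
\Delta(\cE,\mathcal F)=\max(\delta(\cE,\mathcal F),\delta(\mathcal F,\cE)).
\]
The infimum is over channels, by which we mean completely positive maps between preduals that take states to states. Sequences are asymptotically equivalent if their $\Delta$-distance tends to zero. Our object is
\[
d(\cE)=\inf\{\Delta(\cE,\cG):\ \cG\text{ a Gaussian shift experiment}\}.
\]
Restricting the parameter set cannot increase $d(\cE)$.

\subsection{The asymptotic setup}

\paragraph{Tensor product models.}
Let $\Theta\subset\R^k$ be compact and convex with nonempty interior. Let $\rho_\theta$ be density operators on a separable Hilbert space $\cH$, defined for $\theta$ in a neighborhood of $\Theta$. We call the model \emph{regular} if
\begin{itemize}
\item $\Psi_\theta=\rho_\theta^{1/2}$ is $C^1$ in Hilbert--Schmidt norm, and on $\Theta$ it is injective with injective derivative;
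\item the support projection $P_\theta$ of $\rho_\theta$ is $C^1$ in operator norm.
\end{itemize}
The second condition is automatic for faithful states and for states of constant finite rank. We put $\cE_n=(\rho_\theta^{\otimes n},\theta\in\Theta)$.

Let $(e_i)$ be an orthonormal basis with $\rho_\theta e_i=p_ie_i$, and let $D_h$ be the derivative of $\Psi_\theta$ in direction $h\in\R^k$. Since $\Psi\ge0$ near $\theta$, the entry $(D_h)_{ij}=\ip{e_i}{D_he_j}$ vanishes when $p_i=p_j=0$. The \emph{information measure} is the measure on $[0,\infty]$ given by
\begin{equation}\label{mu}
\mu_\theta(h,h')=\sum_{i,j}\overline{(D_h)_{ij}}\,(D_{h'})_{ij}\,\delta_{p_i/p_j}.
\end{equation}
It is bilinear in $h,h'$, and we also regard it as a measure $\mu_\theta$ whose values are nonnegative Hermitian $k\times k$ matrices. The map $t\mapsto1/t$ takes $\mu_\theta$ to its complex conjugate. Put
\[
H_\theta(t)=\mu_\theta(\{t\}),\qquad 0\le t<1 .
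\]
For pure states $H_\theta(0)$ is the quantum geometric tensor. Up to constants, its real part is the Fubini--Study metric and its imaginary part is the Berry curvature.

\paragraph{Pure time series.}
Let $\zeta$ be an even function on $[-\pi,\pi]$ with values in the open unit disc, called the squeezing spectrum. Define the spectral density matrix
\begin{equation}\label{v}
v(\omega)=\sum_{l\in\mathbb Z}v_le^{il\omega}
=\frac1{1-|\zeta(\omega)|^2}\begin{pmatrix}|1+\zeta(\omega)|^2&2\operatorname{Im}\zeta(\omega)\\ 2\operatorname{Im}\zeta(\omega)&|1-\zeta(\omega)|^2\end{pmatrix}.
\end{equation}
This parametrizes the even, real, positive $2\times2$ matrix functions of determinant one, which we call \emph{pure symbols}. They describe the pure, centered, shift invariant Gaussian states of canonical pairs $R_j=(Q_j,P_j)'$, $j\in\mathbb Z$. For finite $I\subset\mathbb Z$ let $S_I(v)$ be the marginal on the modes in $I$. It has covariance matrix $\frac12(v_{i-j})_{i,j\in I}$ and is in general mixed. The parameter space is
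\[
\Theta(\alpha,M)=\Big\{\zeta\text{ even}:\ |\zeta_0|^2+\sum_l|l|^{2\alpha}|\zeta_l|^2\le M,\ \ \sup_\omega|\zeta(\omega)|\le1-M^{-1}\Big\},
\]
where $\zeta_l$ are the Fourier coefficients. The experiment is
\[
\mathcal S_n=(S_{\{1,\dots,n\}}(v),\ \zeta\in\Theta(\alpha,M)).
\]

\subsection{Main theorems}

\begin{theorem}\label{T1}
For a regular model the following are equivalent.
\begin{itemize}
\item[(i)] $\cE_n$ is asymptotically equivalent to some sequence of Gaussian shift experiments, that is, $d(\cE_n)\to0$.
\item[(ii)] $\liminf_nd(\cE_n)=0$.
\item[(iii)] There are numbers $t_j\in[0,1)$ and a Lipschitz map $w:\Theta\to\ell^2$ such that, for almost every $\theta$ and all $t\in[0,1)$, the matrix
\begin{equation}\label{crit}
H_\theta(t)-\Big(\sum_{j:\,t_j=t}\overline{\partial_aw_j(\theta)}\;\partial_bw_j(\theta)\Big)_{a,b=1}^k
\end{equation}
is real and nonnegative definite.
\end{itemize}
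\end{theorem}

Thus $w$ must reproduce each curvature form $\operatorname{Im}H_\theta(t)$ exactly, while it need only be short for the metrics $\operatorname{Re}H_\theta(t)$. Taking $w=0$ gives a first consequence.

\begin{corollary}
A regular model satisfies $d(\cE_n)\to0$ if $k=1$, or if all $\rho_\theta$ are real matrices in a fixed basis.
\end{corollary}

At the other extreme the approximation is either exact or impossible.

\begin{theorem}\label{T2}
Consider a regular model with $\Theta\subset\C^m$, where $\rho_z$ is the projection onto a nonzero vector $\psi_z$ depending holomorphically on $z$. Then $\liminf_nd(\cE_n)=0$ if and only if there is a holomorphic map $F:\operatorname{int}\Theta\to\ell^2$ such that $\log\|\psi_z\|^2-\|F(z)\|^2$ is pluriharmonic. In that case $F$ extends continuously to $\Theta$, and for every $n$
\[
\Delta\big(\cE_n,\ (\Phi(0,\sqrt nF(z)),z\in\Theta)\big)=0 .
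\]
\end{theorem}

The condition says that $F$ is a holomorphic isometric immersion for the Fubini--Study metric. The existence of such maps is the subject of Calabi's paper \cite{Ca53}.

\begin{theorem}\label{T3}
Let $\cE_n=(\rho^{\otimes n},\rho\in\mathcal U)$, where $\mathcal U$ is a nonempty relatively open subset of one of the following:
\begin{itemize}
\item[(a)] the states of a given finite rank on a Hilbert space of dimension at least two;
\item[(b)] the centered Gaussian states of one mode;
\item[(c)] the gauge invariant centered Gaussian states of two modes;
\item[(d)] the pure centered Gaussian states of two modes.
\end{itemize}
Then $\liminf_nd(\cE_n)>0$.
\end{theorem}

By (a), the local approximations in \cite{KG09,LN24,BGN18} do not extend to any neighborhood of fixed size, whatever signal and noise are chosen. A time series with constant spectral density is a tensor product model. Hence (b)--(d) exclude a white noise approximation for every class of series containing the corresponding constants, for instance a Sobolev ball. In particular (\ref{NS}) has no bivariate analog, even with quantum noise. The pure univariate series escapes these obstructions, and for it we have a nonparametric result.

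\begin{theorem}\label{T4}
Let $\alpha>1/2$ and $M>1$. Put
\[
F(\zeta)=\big(\zeta^l/\sqrt{2l}\big)_{l\ge1}\in L^2\big([-\pi,\pi],d\omega/2\pi;\ \ell^2\big)
\]
and $\cG_n=(\Phi(0,\sqrt nF(\zeta)),\ \zeta\in\Theta(\alpha,M))$. Then $\Delta(\mathcal S_n,\cG_n)\to0$.
\end{theorem}

So $F$ plays the part of the logarithm in \cite{GNZ10} and of $\operatorname{arccosh}$ in (\ref{NS}), but the limit now consists of nonorthogonal pure states. For other infinite dimensional classes, Theorem \ref{T1} gives a necessary condition through regular tensor product submodels. We do not claim that this condition is sufficient.

Theorem \ref{T1} is proved in Sections \ref{S2} and \ref{S3}; the implication (i)$\Rightarrow$(ii) is trivial. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. Elementary facts about $\Phi(T,w)$ are collected in the Appendix.

\paragraph{Further notation.}
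Inner products are linear in the second argument, and $\|\cdot\|_p$ is the Schatten norm. For a Hilbert space valued map $u$ we write $\Gr(u)=(\ip{\partial_au}{\partial_bu})_{a,b}$. For $u,u'\in\ell^2$ we put
\[
m_T(u,u')=\sum_j\big(\overline{u_j}\,u_j'\,\delta_{t_j}+u_j\overline{u_j'}\,\delta_{1/t_j}\big).
\]
Weak convergence of measures refers to test functions in $C[0,\infty]$. Constants $C$ may change from line to line.

\section{Necessity of the criterion}\label{S2}

\subsection{Approximate sufficiency}

Curvature is a property of triples of states. We need a function of three states which is continuous in $\Delta$, uniformly in the dimension. Fix a reference density operator $\rho_0$. For $0<s<1/2$ and $0<a<1$ put
\[
A_s(\rho)=\rho^s\rho_0^{1/2-s},\qquad \beta_a(\rho)=\Tr\rho^a\rho_0^{1-a},\qquad
J_s(\rho,\rho')=\ip{A_{1/4}(\rho)}{A_s(\rho')}.
\]
For states called $\sigma$ the reference state is $\sigma_0$. Note that $\|A_s\|_2^2=\beta_{2s}$. By H\"older's inequality and the bound $\|\rho^s-\sigma^s\|_{1/s}\le\|\rho-\sigma\|_1^s$, $0<s<1$ \cite{An88}, these quantities are uniformly continuous in trace norm in all their arguments, with a modulus independent of the Hilbert space.

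The next lemma is a form of Petz's sufficiency argument \cite{Pe88}; compare \cite{CV20}.

\begin{lemma}\label{suff}
Let $\Lambda$ be a channel between trace classes and $\sigma_0=\Lambda\rho_0$. There are a contraction $V$ between the Hilbert--Schmidt spaces and a channel $\mathcal R$, depending only on $\Lambda$ and $\rho_0$, with the following properties. For any $\rho$ and $\sigma=\Lambda\rho$, the number $\eps=\beta_{1/2}(\sigma)-\beta_{1/2}(\rho)$ is nonnegative, and
\begin{equation}\label{s1}
\|VA_s(\sigma)-A_s(\rho)\|_2+|\beta_a(\sigma)-\beta_a(\rho)|\le\eta_{s,a}(\eps),
\end{equation}
where the function $\eta_{s,a}$ depends only on $s,a$ and tends to zero at zero. Moreover, for $y=A_s(\sigma)$,
\begin{equation}\label{s2}
\|\mathcal R(y^*y)-(Vy)^*(Vy)\|_1=\|y\|_2^2-\|Vy\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $V(x\sigma_0^{1/2})=\Lambda^*(x)\rho_0^{1/2}$ for bounded $x$, and $V=0$ on the orthogonal complement of these vectors. The Kadison--Schwarz inequality shows that $V$ is a contraction.

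Let $(p_i,e_i)$ and $(q_j,f_j)$ be eigensystems of $\rho$ and $\rho_0$, and let $u_{ij}=\ip{e_i}{f_j}$. For $\lambda>0$ consider
\[
L^\rho_\lambda(x)=\|(1-x)\rho_0^{1/2}\|_2^2+\lambda^{-1}\|\rho^{1/2}x\|_2^2 .
\]
Completing the square in each entry $\ip{e_i}{xf_j}$ gives
\[
L^\rho_\lambda(x)\ge\gamma^\rho_\lambda+\|x\rho_0^{1/2}-B^\rho_\lambda\|_2^2,\qquad \inf_xL^\rho_\lambda(x)=\gamma^\rho_\lambda,
\]
where, with $0/0=0$,
\[
\gamma^\rho_\lambda=\sum_{i,j}\frac{p_iq_j|u_{ij}|^2}{p_i+\lambda q_j},\qquad
\ip{e_i}{B_\lambda^\rho f_j}=\frac{\lambda q_j^{3/2}u_{ij}}{p_i+\lambda q_j}.
\]
Kadison--Schwarz also gives $L^\rho_\lambda(\Lambda^*x)\le L^\sigma_\lambda(x)$. Along a minimizing sequence for $L^\sigma_\lambda$ we have $x\sigma_0^{1/2}\to B_\lambda^\sigma$, and therefore
\begin{equation}\label{s3}
\|VB^\sigma_\lambda-B^\rho_\lambda\|_2^2\le\gamma^\sigma_\lambda-\gamma^\rho_\lambda .
\end{equation}
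With $c_s=\pi^{-1}\sin\pi s$, an entrywise computation shows
\[
A_s(\rho)=c_s\int_0^\infty\lambda^{s-1}(\rho_0^{1/2}-B_\lambda^\rho)\,d\lambda,\qquad
\beta_a(\rho)=c_a\int_0^\infty\lambda^{a-1}\gamma_\lambda^\rho\,d\lambda,
\]
and $\|\rho_0^{1/2}-B^\rho_\lambda\|_2^2\le\gamma^\rho_\lambda\le\min(1,1/\lambda)$. In particular
\[
\int_0^\infty\lambda^{-1/2}(\gamma_\lambda^\sigma-\gamma_\lambda^\rho)\,d\lambda=\pi\eps
\]
with a nonnegative integrand. The contributions to $A_s$ and $\beta_a$ from outside $[1/K,K]$ tend to zero as $K\to\infty$, uniformly in the states. On $[1/K,K]$ we use (\ref{s3}), $V\sigma_0^{1/2}=\rho_0^{1/2}$ and the Cauchy--Schwarz inequality, and get a bound $C_K(\sqrt\eps+\eps)$. This proves (\ref{s1}).

Let $\mathcal R$ be the Petz channel, which satisfies $\mathcal R(\sigma_0^{1/2}b\sigma_0^{1/2})=\rho_0^{1/2}\Lambda^*(b)\rho_0^{1/2}$. For $y=x\sigma_0^{1/2}$, Kadison--Schwarz gives $\mathcal R(y^*y)\ge(Vy)^*(Vy)$. This extends to limits of such $y$, which include $A_s(\sigma)$. Taking the trace gives (\ref{s2}).
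\end{proof}

\begin{lemma}\label{stab}
Let $(\rho_0,\rho_1,\rho_2)$ and $(\sigma_0,\sigma_1,\sigma_2)$ be sequences of triples of density operators whose $\Delta$-distance tends to zero. Then $\beta_a(\rho_i)-\beta_a(\sigma_i)\to0$ and $J_s(\rho_1,\rho_2)-J_s(\sigma_1,\sigma_2)\to0$.
\end{lemma}

\begin{proof}
The quantity $\beta_{1/2}$ is uniformly continuous and does not decrease under channels. Using channels in both directions, we get $\beta_{1/2}(\rho_i)-\beta_{1/2}(\sigma_i)\to0$. By uniform continuity we may now assume $\sigma_i=\Lambda\rho_i$. Then (\ref{s1}) gives the first claim. For $y=A_s(\sigma_i)$ it also gives $Vy-A_s(\rho_i)\to0$ and $\ip{y}{(1-V^*V)y}\to0$. The Cauchy--Schwarz inequality for $1-V^*V\ge0$ shows that $V$ asymptotically preserves the inner products of these vectors.
\end{proof}

\subsection{Identifying the information measure}

A \emph{local array} consists of density operators $\rho_{n,h}$, with $h$ in a finite set containing $0$, such that in Hilbert--Schmidt norm
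\[
\rho_{n,0}^{1/2}\to\Psi,\qquad \sqrt n\,(\rho_{n,h}^{1/2}-\rho_{n,0}^{1/2})\to D_h ,
\]
and the compression of $D_h$ to $\ker\Psi$ vanishes. Define $\mu$ by (\ref{mu}). In a regular model, the states $\rho_{\theta_n+h_n/\sqrt n}$ with $\theta_n\to\theta$ and $h_n\to h$, together with $\rho_{\theta_n}$, form a local array with $\mu=\mu_\theta$. The functions
\[
g_s(t)=\frac{t^s-1}{\sqrt t-1},\qquad r_a(t)=\frac{at+1-a-t^a}{(\sqrt t-1)^2}
\]
extend continuously to $[0,\infty]$ and take values in $[0,1]$. Note that $r_{1/2}=1/2$.

\begin{lemma}\label{expa}
For a local array, with reference state $\rho_{n,0}^{\otimes n}$,
\begin{align}
\beta_a(\rho_{n,h}^{\otimes n})&\to\exp\Big(-\int r_a\,d\mu(h,h)\Big),\label{e1}\\
\frac{J_s(\rho_{n,h}^{\otimes n},\rho_{n,h'}^{\otimes n})}{\beta_{1/4}(\rho_{n,h}^{\otimes n})\,\beta_s(\rho_{n,h'}^{\otimes n})}&\to\exp\int g_{1/4}\,g_s\,d\mu(h,h').\label{e2}
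\end{align}
For $\Phi(T,0),\Phi(T,u),\Phi(T,u')$ with finitely many modes and all $t_j<1$, these formulas hold with equality and with $m_T$ in place of $\mu$. In a regular model $\theta\mapsto\mu_\theta$ is weakly continuous.
\end{lemma}

\begin{proof}
Let $X,Y$ be positive compact operators and $\varphi\in C[0,\infty]$. Let $\varphi[X,Y]$ be the function $\varphi(x^2/y^2)$, set to zero at the origin, of left multiplication by $X$ and right multiplication by $Y$. This function is bounded and is continuous away from the origin. For $X=Y=\Psi$ the joint spectral measure of $D_h$ has no mass at the origin. Hence
\begin{equation}\label{cont}
\varphi[X_n,Y_n]D_h\to\varphi[\Psi,\Psi]D_h\qquad\text{if }X_n,Y_n\to\Psi .
\end{equation}
Since $\ip{D_h}{\varphi[\Psi,\Psi]D_{h'}}=\int\varphi\,d\mu(h,h')$, the last claim follows.

For one copy, with $X=\rho_{n,h}^{1/2}$ and $Y=\rho_{n,0}^{1/2}$, one checks entrywise that
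\[
A_s-Y=g_s[X,Y](X-Y),\qquad 1-\beta_a=\ip{X-Y}{r_a[X,Y](X-Y)} .
\]
Also
\[
J_s(\rho,\rho')=\ip{A_{1/4}(\rho)-Y}{A_s(\rho')-Y}+\beta_{1/4}(\rho)+\beta_s(\rho')-1 .
\]
Now apply (\ref{cont}) and take $n$-th powers to get (\ref{e1}) and (\ref{e2}).

By Lemma \ref{A1}, the states $\Phi(T,u/\sqrt n)$ form a local array with measure $m_T$. Their $n$-th tensor powers are unitarily equivalent to $\Phi(T,u)\otimes\Phi(T,0)^{\otimes(n-1)}$, by a unitary independent of $u$. So for this array the left sides do not depend on $n$.
\end{proof}

\begin{lemma}\label{loc}
Suppose $\Delta(\cE_n,\cG_n)\to0$ along a subsequence, where $\cG_n=(\Phi(T_n,w_n(\theta)))$. Put
\[
u_n(\theta,h)=w_n(\theta+h/\sqrt n)-w_n(\theta).
\]
There is $r_0>0$ such that, along the subsequence, $\|u_n(\theta,h)\|\le1$ eventually, and
\[
\ip{u_n(\theta,h)}{\varphi(T_n)u_n(\theta,h')}-\int\varphi\,d\mu_\theta(h,h')\to0\qquad\text{for all }\varphi\in C_c[0,1).
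\]
Both statements hold uniformly over $\theta$ and $|h|,|h'|\le r_0$ for which the three points lie in $\Theta$.
\end{lemma}

\begin{proof}
Choose $r_0$ such that $\|D_h\|_2\le1$ for $|h|\le r_0$ and $\theta\in\Theta$. It suffices to consider sequences $(\theta_n,h_n,h'_n)\to(\theta,h,h')$. Write $u_n,u_n'$ for the two increments.

On these three points, $\cG_n$ is equivalent to the experiment with signals $0,u_n,u_n'$. By Lemmas \ref{A1} and \ref{A2} we may drop all but finitely many modes and move each $t_j=1$ slightly below $1$. This can be done with errors $o(1)$ in $\Delta$, in the norms of the signals, and weakly in $m_{T_n}(u_n,u_n')$. Lemmas \ref{stab} and \ref{expa} then apply.

For $a=1/2$ they give $\|u_n\|^2\to\|D_h\|_2^2/2\le1/2$, and likewise for $u_n'$. Any weak limit point $m$ of $m_{T_n}(u_n,u_n')$ therefore has total variation at most one, as does $\mu_\theta(h,h')$. By (\ref{e2}), the integrals of $g_{1/4}g_s$ against these two measures agree modulo $2\pi i$. Both have modulus at most one, so they are equal.

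Thus the measure $\nu=g_{1/4}\cdot(m-\mu_\theta(h,h'))$ on $[0,\infty)$ annihilates every $g_s$, $0<s<1/2$. Letting $s\to0$ gives $\nu(\{0\})=0$. Differentiating in $s$ gives
\[
\int t^s\,\frac{\log t}{\sqrt t-1}\,d\nu(t)=0 .
\]
This extends analytically to $\operatorname{Re}s=1/4$, and uniqueness of the Fourier transform gives $\nu=0$. As $g_{1/4}>0$ on $[0,\infty)$, we have $m=\mu_\theta(h,h')$ there.
\end{proof}

\subsection{Passing to the limit of the signals}

\begin{proof}[Proof of Theorem \ref{T1}, (ii)$\Rightarrow$(iii)]
We work along a subsequence as in Lemma \ref{loc}.

\textbf{Step 1.} We first smooth the signals. Take $\chi\in C_c^\infty(\R^k)$, supported in the ball of radius $L$, with
\[
\sum_{y\in\mathbb Z^k}\chi(x-y)=1,\qquad \sum_{y\in\mathbb Z^k}y\,\chi(x-y)=x .
\]
A product of hat functions convolved with an even mollifier will do. Let $b_n=r_0/(L\sqrt n)$. At distance more than $r_0/\sqrt n$ from the boundary of $\Theta$ define
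\[
f_n(\theta)=n^{-1/2}\sum_y\chi(\theta/b_n-y)\,w_n(b_ny).
\]
With $h_y=\sqrt n(b_ny-\theta)$ we have
\[
\partial_af_n(\theta)=\frac L{r_0}\sum_y(\partial_a\chi)(\theta/b_n-y)\,u_n(\theta,h_y).
\]
The same sum with $h_y$ in place of $u_n(\theta,h_y)$ equals the $a$-th unit vector. So Lemma \ref{loc} shows that the $f_n$ are uniformly Lipschitz, and that for $0\le\varphi\in C_c[0,1)$
\begin{equation}\label{gr}
\Gr(\varphi(T_n)^{1/2}f_n)(\theta)\to G(\theta):=\int\varphi\,d\mu_\theta ,
\end{equation}
locally uniformly in the interior of $\Theta$. Subtract constants so that $f_n$ vanishes at a fixed interior point.

\textbf{Step 2.} Fix a free ultrafilter on the subsequence, and take all further limits in $n$ along it. In the Hilbert space ultraproduct, $(f_n)$ defines a Lipschitz map $f$, which extends to $\Theta$, and $(T_n)$ defines an operator $0\le T\le1$. We restrict to the separable $T$-invariant subspace generated by $f(\Theta)$.

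Fix $\varphi$, and put $x_n=\varphi(T_n)^{1/2}f_n$ and $x=\varphi(T)^{1/2}f$. By equicontinuity, $\ip{x_n(\theta)}{x_n(\theta')}\to\ip{x(\theta)}{x(\theta')}$ locally uniformly. Let a superscript $\eps$ denote mollification at scale $\eps$. It follows that $\Gr(x_n^\eps)\to\Gr(x^\eps)$ locally uniformly. Jensen's inequality gives $\Gr(x_n^\eps)\le\Gr(x_n)^\eps$ as Hermitian matrices. Hence $\Gr(x^\eps)\le G^\eps$ by (\ref{gr}), and letting $\eps\to0$,
\begin{equation}\label{short}
\Gr(x)\le G\quad\text{almost everywhere.}
\end{equation}

\textbf{Step 3.} We show that no imaginary part is lost in the limit, by the compensated compactness argument \cite{Mu78}. For a test function $\phi$ supported in the interior of $\Theta$ put
\[
B(y,y')=\int\phi\,\big(\ip{\partial_ay}{\partial_by'}-\ip{\partial_by}{\partial_ay'}\big)\,d\theta .
\]
On integrating by parts the second derivatives cancel, so that
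\[
B(y,y')=\int\big(\partial_b\phi\,\ip{y}{\partial_ay'}-\partial_a\phi\,\ip{y}{\partial_by'}\big)\,d\theta .
\]
Thus $|B(y,y')|\le C\|y\|_\infty\operatorname{Lip}(y')$ for Lipschitz maps, and the same holds with $y$ and $y'$ exchanged. Consequently
\[
B(x_n,x_n)-B(x_n^\eps,x_n^\eps)=O(\eps)
\]
uniformly in $n$, and likewise for $x$. Since $B(x_n^\eps,x_n^\eps)\to B(x^\eps,x^\eps)$, we get $B(x_n,x_n)\to B(x,x)$. By (\ref{gr}) this says that $\operatorname{Im}\Gr(x)=\operatorname{Im}G$ almost everywhere.

Let $E$ be the spectral measure of $T$, and apply this equality and (\ref{short}) to a countable dense set of functions $\varphi$. For almost every $\theta$, the measure $\mu_\theta-(\ip{\partial_af}{E(\cdot)\partial_bf})_{a,b}$ on $[0,1)$ then has real nonnegative definite values. Choose orthonormal bases in the eigenspaces of $T$ with eigenvalues below one. Let $t_j$ be the eigenvalues and $w_j$ the corresponding coordinates of $f$. Evaluating the measure at $\{t\}$ gives (\ref{crit}).
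\end{proof}

\section{Sufficiency of the criterion}\label{S3}

\subsection{Comparing linear Gaussian shifts}

Fix $R>0$. A \emph{linear shift} is an experiment $\Gamma=(\Phi(T,u(h)),|h|\le R)$ with $u:\R^k\to\ell^2$ real linear. Its measure is the matrix valued measure given by $m(h,h')=m_T(u(h),u(h'))$.

\begin{lemma}\label{lin}
If the measures of linear shifts $\Gamma_l$ converge weakly to the measure $m$ of a linear shift $\Gamma$, then $\Delta(\Gamma_l,\Gamma)\to0$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $0<b_1<\dots<b_q<b_{q+1}=1$ such that $b_1\le\eps^2$ and $b_1,\dots,b_q$ are not atoms of $m$. Take the partition so fine that the function $\kappa$ of Lemma \ref{A2} is at least $1-\eps$ on each $[b_i,b_{i+1}]^2$.

Define $\Gamma^+$ and $\Gamma^-$ by keeping the signal and changing $T$. Each $t_j\in(b_i,b_{i+1}]$ is replaced by $b_{i+1}$. Each $t_j\le b_1$ is replaced by $b_1$ in $\Gamma^+$ and by $0$ in $\Gamma^-$. Lemmas \ref{A1} and \ref{A2} give
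\[
\delta(\Gamma^-,\Gamma)+\delta(\Gamma,\Gamma^+)\le C\eps ,
\]
and the same bound holds for $\Gamma_l$, uniformly in $l$.

By Lemma \ref{A1}(ii), the modes coming from one interval $B$ can be replaced by $k$ modes with signal $m(B)^{1/2}h$. For the last interval, $m(B)$ is to be read as the real matrix $\frac12m((b_q,1/b_q))$. The corresponding matrices for $\Gamma_l$ converge to these, so $\Delta(\Gamma_l^\pm,\Gamma^\pm)\to0$. After this reduction $\Gamma^+$ and $\Gamma^-$ differ in only $k$ modes. Hence $\Delta(\Gamma^+,\Gamma^-)\to0$ as $\eps\to0$, by continuity of (\ref{Phi}). The chain $\Gamma_l\to\Gamma_l^+\to\Gamma^+\to\Gamma^-\to\Gamma$ bounds one deficiency, and the chain $\Gamma\to\Gamma^+\to\Gamma^-\to\Gamma_l^-\to\Gamma_l$ bounds the other.
\end{proof}

Let $\Gamma_\theta$ be a linear shift with measure $\mu_\theta$. We take one mode $\Phi(p_i/p_j,(D_h)_{ij})$ for each pair with $p_i<p_j$, and classical modes accounting for $\mu_\theta(\{1\})$.

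\subsection{Uniform local asymptotic normality}

The next result is a version of quantum LAN \cite{KG09,LN24,YT26}. We need it uniformly in the base point and without assumptions on the spectrum, so we include a proof. Coupling collective observables to oscillators, as in Step 2, goes back to \cite{GJK08}; see also \cite{YT26}.

\begin{proposition}\label{LAN}
In a regular model, for every $R$,
\[
\sup_{\theta\in\Theta}\Delta\big((\rho^{\otimes n}_{\theta+h/\sqrt n},|h|\le R),\ \Gamma_\theta\big)\to0 .
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{expa} and \ref{lin}, it suffices to compare the experiment at $\theta_n$ with $\Gamma_\theta$ when $\theta_n\to\theta$. Since
\begin{equation}\label{lip}
\|\rho^{\otimes n}-\sigma^{\otimes n}\|_1\le2\sqrt n\,\|\rho^{1/2}-\sigma^{1/2}\|_2 ,
\end{equation}
all families are uniformly Lipschitz in $h$. We may therefore restrict $h$ to a finite set $S\ni0$. Write $\rho_{n,h}=\rho_{\theta_n+h/\sqrt n}$, and omit the subscript $\theta$ from $\rho,\Psi,P,\mu,\Gamma$.

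\textbf{Step 1.} We split off the modes with $t=0$. Let $P_n=P_{\theta_n}$. For large $n$ the support of $\rho_{n,h}$ is the graph of an operator $Z_{n,h}:P_n\cH\to P_n^\perp\cH$, and $\sqrt nZ_{n,h}$ converges in norm to some $Z_h$. The operator
\[
W_h=(P_n+Z_{n,h})(1+Z_{n,h}^*Z_{n,h})^{-1/2}
\]
maps $P_n\cH$ isometrically onto this support. The states $\rho'_{n,h}=W_h^*\rho_{n,h}W_h$ form a local array with derivatives $PD_hP$. The graph relation gives $P^\perp D_h=Z_h\Psi$.

Let $\phi_h$ be the normalized coherent vector with signal $P^\perp D_h$. These vectors form the part of $\Gamma$ with $t=0$. On $P_n\cH$ we have $W_h^*W_{h'}=1+K_n/n$, where
\[
K_n\to K=Z_h^*Z_{h'}-\tfrac12Z_h^*Z_h-\tfrac12Z_{h'}^*Z_{h'},\qquad e^{\Tr\rho K}=\ip{\phi_h}{\phi_{h'}} .
\]
Put $\Xi_h=((\rho'_{n,h})^{1/2})^{\otimes n}$. Expanding the square, in which each term factorizes, gives
\begin{equation}\label{lln}
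\big\|\big((W_h^*W_{h'})^{\otimes n}-\ip{\phi_h}{\phi_{h'}}\big)\Xi_{h''}\big\|_2\to0\qquad(h,h',h''\in S).
\end{equation}
Define uniformly bounded operators on $(P_n\cH)^{\otimes n}\otimes\C^S$ by
\[
N(y\otimes\delta_h)=W_h^{\otimes n}y,\qquad N_0(y\otimes\delta_h)=y\otimes\phi_h .
\]
By (\ref{lln}), $(N^*N-N_0^*N_0)x\to0$ for each $x=\Xi_{h''}\otimes\delta_h$. The operator $N_0^*N_0$ acts on these $x$ by a fixed scalar matrix. So the same convergence holds for polynomials in the two operators, and by uniform approximation $(|N|-|N_0|)x\to0$.

Let $N=U|N|$ and $N_0=U_0|N_0|$ be the polar decompositions. The contraction $O=UU_0^*$ satisfies $ON_0x-Nx\to0$ and $O^*Nx-N_0x\to0$. For $x=\Xi_h\otimes\delta_h$,
\[
(Nx)(Nx)^*=\rho_{n,h}^{\otimes n},\qquad (N_0x)(N_0x)^*=(\rho'_{n,h})^{\otimes n}\otimes|\phi_h\rangle\langle\phi_h| .
\]
Completing conjugation by $O$ and by $O^*$ to channels shows that these two experiments are asymptotically equivalent. It remains to treat a local array with $D_h=PD_hP$. Its measure has no mass at $0$ or $\infty$.

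\textbf{Step 2.} We construct the channel to $\Gamma$. For each pair with $0<p_i<p_j$ define self-adjoint $X,Y$ by
\[
(X+iY)/\sqrt2=(p_j-p_i)^{-1/2}|e_j\rangle\langle e_i| .
\]
For the classical part, consider the real space of self-adjoint Hilbert--Schmidt operators on $P\cH$ which commute with $\rho$ and are orthogonal to $\Psi$. By Gram--Schmidt it has an orthonormal basis of elements $X\Psi$, with $X$ bounded, self-adjoint and commuting with $\rho$. For these $X$ put $Y=0$.

For a bounded observable $X$ let $X^{(n)}$ be $n^{-1/2}$ times the sum of $X-\Tr\rho_{n,0}X$ over the $n$ tensor factors. Let $X_1,\dots,X_q$ be any of the observables just chosen, with repetitions allowed. Taylor expansion in one tensor factor shows that $\Tr\rho_{n,h}^{\otimes n}\prod_le^{is_lX_l^{(n)}}$ converges to
\begin{equation}\label{clt}
\exp\Big(i\sum_ls_l\Tr\dot\rho_hX_l-\frac12\sum_ls_l^2\Tr\rho X_l^2-\sum_{l<l'}s_ls_{l'}\Tr\rho X_lX_{l'}\Big),
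\end{equation}
where $\dot\rho_h=D_h\Psi+\Psi D_h$. These are the corresponding expectations in $\Gamma$. Indeed, each pair $(X,Y)$ becomes a canonical pair in a thermal state with $t=p_i/p_j$, displaced by $c(t)^{1/2}(D_h)_{ij}$. Each classical $X$ becomes a variable $N(2\ip{X\Psi}{D_h},1)$. All these components are independent.

Keep $m$ components $(X_l,Y_l)$, and let $\phi$ be the square root of the $N(0,\eta^2)$ density. For $y\in\R^m$ form the ordered product
\[
K(y)=\prod_{l=1}^me^{iy_lY_l^{(n)}}\phi(y_l-X_l^{(n)}).
\]
Since $\int K(y)^*K(y)\,dy=1$, there is a channel which sends a state $\sigma$ to the operator on $L^2(\R^m)$ with kernel $\Tr K(y)\sigma K(y')^*$. Write $\phi$ as a Fourier integral. By (\ref{clt}), the output kernels for $\rho_{n,h}^{\otimes n}$ converge pointwise and boundedly to the kernel obtained by the same construction from $\Gamma$. The outputs thus converge weakly to a density operator, and hence in trace norm.

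For a canonical pair, $e^{iyP}\phi(y-Q)$ maps $\psi(x)$ to $\phi(x)\psi(x+y)$. So in the limit a quantum component is reproduced up to a random translation with law $N(0,\eta^2)$. The same holds for a classical component after measuring $y_l$. We adjoin the remaining modes with zero signal, let $\eta\to0$, and then let $m\to\infty$. This gives $\delta((\rho_{n,h}^{\otimes n}),\Gamma)\to0$.

\textbf{Step 3.} We construct the channel back. Combine Step 2 with truncation, Lemma \ref{A2} and a diagonal choice. This gives channels $\Lambda_n$ between trace classes such that the states $\sigma_{n,h}=\Lambda_n\rho_{n,h}^{\otimes n}$ satisfy
\[
\Delta((\sigma_{n,h}),\Gamma)\to0,\qquad \beta_{1/2}(\sigma_{n,h})\to e^{-\|D_h\|_2^2/2}.
\]
By (\ref{e1}), $\beta_{1/2}(\rho_{n,h}^{\otimes n})$ has the same limit. Lemma \ref{suff} now gives channels $\mathcal R_n$, independent of $h$ and $s$, with
\[
\big\|\mathcal R_n\big(A_s(\sigma_{n,h})^*A_s(\sigma_{n,h})\big)-A_s(\rho_{n,h}^{\otimes n})^*A_s(\rho_{n,h}^{\otimes n})\big\|_1\to0 .
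\]
For any state $\sigma$,
\[
\|A_s(\sigma)-\sigma^{1/2}\|_2^2=\beta_{2s}(\sigma)-2\beta_{s+1/2}(\sigma)+1 .
\]
By (\ref{s1}) this has the same limit for $\sigma_{n,h}$ as for $\rho_{n,h}^{\otimes n}$, and (\ref{e1}) evaluates it. The limit tends to zero as $s\uparrow1/2$, because $r_a\to0$ on $[0,\infty)$ as $a\uparrow1$ and $\mu$ has no mass at $\infty$. Hence $\|\mathcal R_n\sigma_{n,h}-\rho_{n,h}^{\otimes n}\|_1\to0$.
\end{proof}

\subsection{Constructing the signal}

For a smooth signal $f$ on finitely many modes with parameters $T$, let $m^f_\theta$ be the matrix valued measure $(m_T(\partial_af(\theta),\partial_bf(\theta)))_{a,b}$. These measures add under direct sums of signals.

\begin{lemma}\label{nash}
Assume (iii) of Theorem \ref{T1}. There are smooth signals $f^l$, each on finitely many modes with parameters $T^l$ and each bi-Lipschitz on $\Theta$, such that
\[
\sup_{\theta\in\Theta}\Big\|\int\varphi\,dm_\theta^{f^l}-\int\varphi\,d\mu_\theta\Big\|\to0\qquad\text{for all }\varphi\in C[0,\infty].
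\]
\end{lemma}

\begin{proof}
It suffices to treat a finite set of test functions. Collect their integrals against $\mu_\theta$ and $m^f_\theta$ in vectors $G(\theta)$ and $G^f(\theta)$.

We first approximate $G$ in $L^1(\Theta)$. Partition $[0,1)$ into small intervals $B$. Summing (\ref{crit}) over $t\in B$ gives
\[
\mu_\theta(B)=\Gr(1_B(T)w)(\theta)+\gamma_B(\theta),
\]
where $\gamma_B$ is bounded, measurable, real and nonnegative definite. By truncation and mollification, the first term is an $L^1$-limit of matrices $\Gr(f)$ with $f$ smooth and finite dimensional. The second is an $L^1$-limit of finite sums of terms $b(\theta)^2yy'$, with $b$ smooth and real and $y\in\R^k$. Each such term is produced by a Nash twist \cite{Na54}:
\[
\Gr\big(\lambda^{-1}b(\theta)e^{i\lambda y'\theta}\big)=b(\theta)^2yy'+O(1/\lambda).
\]
Assign one value $t\in B$ to all the modes obtained from $B$. Treat the real matrix $\frac12\mu_\theta(\{1\})$ like $\gamma_B$, with $t=1$. Both $\mu_\theta$ and $m^f_\theta$ are conjugate symmetric under $t\mapsto1/t$. So the direct sum $f$ makes $\|G^f-G\|_{L^1(\Theta)}$ as small as we please.

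To get a uniform approximation, put $\theta_y=(1-\eps)\theta+\eps y\in\Theta$ and average over $y\in\Theta$. As $G$ is continuous, the average of $G(\theta_y)$ is uniformly close to $G(\theta)$ for small $\eps$. The average of $G^f(\theta_y)$ differs from it by at most $C\eps^{-k}\|G^f-G\|_{L^1}$. We choose $\eps$ first and then $f$. The latter average is a uniform limit of Riemann sums $\sum_yc_yG^f(\theta_y)$ with $c_y\ge0$. Such a sum equals $G^{\tilde f}(\theta)$ for
\[
\tilde f(\theta)=\bigoplus_y\sqrt{c_y}\,f(\theta_y)/(1-\eps).
\]
Finally we adjoin $k$ classical modes whose signal is a small multiple of $\theta$. This makes the map bi-Lipschitz.
\end{proof}

\subsection{Globalization}

As in Le Cam's method \cite{LC75}, a preliminary estimator selects the local channel. Since measurement destroys the state, we use only a small fraction of the system for it.

\begin{proof}[Proof of Theorem \ref{T1}, (iii)$\Rightarrow$(i)]
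Let $\cG_n^l=(\Phi(T^l,\sqrt nf^l(\theta)),\theta\in\Theta)$. Let $\Gamma^l_\theta$ be the linear shift with signal $\partial_hf^l(\theta)$. Fix a small $\eps>0$ and put $R=\eps^{-3/4}$. Lemmas \ref{lin} and \ref{nash}, with compactness of $\Theta$ and continuity of $\mu_\theta$, give
\begin{equation}\label{unif}
\sup_\theta\Delta(\Gamma_\theta^l,\Gamma_\theta)\to0\qquad(l\to\infty).
\end{equation}
Also $2\operatorname{Re}\Gr(f^l)\to\Gr(\Psi)$ uniformly. So for large $l$ the derivatives of $f^l$ are bounded above and below on $\Theta$, uniformly in $l$. The constants $C$ below do not depend on $\eps$ or on such $l$.

\textbf{From $\cE_n$ to $\cG^l_n$.} The derivative $\dot\rho_h=D_h\Psi+\Psi D_h$ vanishes only for $h=0$. By compactness there are finitely many bounded observables whose expectations form a bi-Lipschitz map on $\Theta$. Measure them on $\lceil\eps n\rceil$ of the copies, and take a minimum distance estimator $\hat\theta$ with values in a finite $n^{-1}$-net of $\Theta$. Chebyshev's inequality gives
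\begin{equation}\label{est}
\limsup_n\sup_\theta\mathbb P_\theta\big(\sqrt n|\hat\theta-\theta|>R\big)\le C/(\eps R^2)=C\eps^{1/2}.
\end{equation}
Put $h=\sqrt n(\theta-\hat\theta)$ and suppose $|h|\le R$. By (\ref{lip}), the state of the remaining $n'$ copies is within $C\eps R$ of $\rho^{\otimes n'}_{\hat\theta+h/\sqrt{n'}}$. Apply the channels of Proposition \ref{LAN} and (\ref{unif}) at $\hat\theta$, and then add $\sqrt nf^l(\hat\theta)$ to the signal. For fixed $l$,
\[
\sqrt nf^l(\hat\theta)+\partial_hf^l(\hat\theta)=\sqrt nf^l(\theta)+o(1)
\]
uniformly. Hence $\limsup_l\limsup_n\delta(\cE_n,\cG_n^l)\le C\eps^{1/4}$.

\textbf{From $\cG_n^l$ to $\cE_n$.} By Lemma \ref{A1}, split the system into independent parts with signals $\sqrt{\eps n}f^l$ and $\sqrt{(1-\eps)n}f^l$. Lemma \ref{A2} turns the first part into a classical observation $\frac12\sqrt{\eps n}f^l(\theta)+\xi$. Let $\hat\theta$ be the least squares estimator over $\Theta$.

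The vector $x=\frac12\sqrt{\eps n}(f^l(\hat\theta)-f^l(\theta))$ satisfies $\|x\|^2\le2\operatorname{Re}\ip{\xi}{x}$. As $f^l$ is bi-Lipschitz, $\hat\theta-\theta=O_P(n^{-1/2})$ uniformly in $\theta$. Linearizing gives $\|x\|\le2\|\Pi_\theta\xi\|+o_P(1)$, where $\Pi_\theta$ projects onto the $k$-dimensional real tangent space. Thus (\ref{est}) holds again, also after rounding $\hat\theta$ to the net.

Subtract $\sqrt{(1-\eps)n}f^l(\hat\theta)$ from the signal of the second part. If $|h|\le R$, the result is within $C\eps R+o(1)$ of the state of $\Gamma^l_{\hat\theta}$ at $h$. The reverse channels of (\ref{unif}) and Proposition \ref{LAN} take this close to $\rho_\theta^{\otimes n}$.

Altogether $\limsup_l\limsup_n\Delta(\cE_n,\cG_n^l)\le C\eps^{1/4}$. Since $\eps$ is arbitrary, $d(\cE_n)\to0$.
\end{proof}

\section{Obstructions to a Gaussian approximation}\label{S4}

\subsection{Holomorphic models}

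\begin{proof}[Proof of Theorem \ref{T2}]
Suppose $\liminf d(\cE_n)=0$, and let $F$ consist of the coordinates $w_j$ in (\ref{crit}) with $t_j=0$. Then $H_z(0)=\Gr(F)+\gamma$ almost everywhere, with $\gamma$ real and nonnegative definite.

On a complexified tangent vector $y$, the Hermitian form $H_z(0)$ takes the value $\|P_z^\perp\partial_y\psi_z\|^2/\|\psi_z\|^2$. This vanishes for $y=\partial/\partial\bar z_i$, so both $\Gr(F)$ and $\gamma$ vanish on these vectors. Being real, $\gamma$ also vanishes on their conjugates, and hence $\gamma=0$. The Lipschitz map $F$ satisfies the Cauchy--Riemann equations almost everywhere and is therefore holomorphic. On the vectors $\partial/\partial z_i$, the equation $H_z(0)=\Gr(F)$ says that $\log\|\psi_z\|^2$ and $\|F(z)\|^2$ have the same complex Hessian.

Conversely, let $F$ be as in the theorem. Its derivative is bounded, so it extends continuously to $\Theta$. As $\Theta$ is convex, $\log\|\psi_z\|^2-\|F(z)\|^2=2\operatorname{Re}g(z)$ with $g$ holomorphic. A kernel which is antiholomorphic in one variable and holomorphic in the other is determined by its diagonal. Therefore, as in \cite{Ca53},
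\begin{equation}\label{pol}
\ip{\psi_z}{\psi_{z'}}=\exp\big(\overline{g(z)}+g(z')+\ip{F(z)}{F(z')}\big).
\end{equation}
So the vectors $(e^{-g(z)}\psi_z)^{\otimes n}$ have the same inner products as the exponential vectors of $\sqrt nF(z)$ in Fock space; compare \cite{PS72}. The resulting isometry between the closed spans gives channels in both directions.
\end{proof}

\subsection{The standard families}

\begin{proof}[Proof of Theorem \ref{T3}]
In each case it suffices to find a regular submodel for which the criterion fails.

\textbf{Pure states.} In (a) with rank one, $\mathcal U$ contains the states $\psi_z=e_0+ze_1$ for small $z$, with $e_0,e_1$ orthonormal. Suppose that (\ref{pol}) holds. Take logarithms and differentiate twice in each of $\bar z$ and $z'$ at zero. Since $\log(1+\bar zz')=\bar zz'-\frac12\bar z^2z'^2+\cdots$, we get $\|F''(0)\|^2=-2$, which is impossible.

In (d), after a fixed Gaussian unitary, $\mathcal U$ contains the states
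\[
\psi_Z=\exp\Big(\frac12\sum_{i,j} Z_{ij}\hat a_i^*\hat a_j^*\Big)|0\rangle,\qquad Z=\begin{pmatrix}a&b\\b&c\end{pmatrix}\text{ small}.
\]
Here $\log\ip{\psi_Z}{\psi_W}=\sum_{l\ge1}\Tr(\bar ZW)^l/(2l)$. The term $l=2$ equals
\[
\tfrac14\big((\Tr\bar ZW)^2-2\,\overline{\det Z}\det W\big).
\]
Apply $L=2\partial_a\partial_c-\frac12\partial_b^2$ at zero in $W$, and its conjugate in $Z$. Then (\ref{pol}) would give $\|LF(0)\|^2=(12-18)/4<0$.

\textbf{Mixed states.} In the remaining cases, up to a fixed unitary, $\mathcal U$ contains a regular family
\[
\rho_{x,z}=U_z\sigma_xU_z^*,\qquad U_z=e^{zB-\bar zB^*},\qquad \sigma_xB=t(x)B\sigma_x .
\]
Here $z\in\C$ is small, $x$ runs through a short interval, and $t(x)\in(0,1)$ is strictly increasing. The choices are as follows.
\begin{itemize}
\item In (a), take $B=|e_1\rangle\langle e_2|$. Let $\sigma_x$ have eigenvalues $0<x<p-x$ at $e_1,e_2$, with the others fixed. Then $t=x/(p-x)$.
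\item In (b), take $B=\hat a^{*2}/2$ and $\sigma_x=\tau_x$. Then $t=x^2$.
\item In (c), take $B=\hat a_1^*\hat a_2$ and $\sigma_x=\tau_x\otimes\tau_p$ with $x<p$. Then $t=x/p$.
\end{itemize}
In each case $B$, $B^*$ and $[B,B^*]$ span a Lie algebra, and $[B,B^*]$ commutes with $\sigma_x$. So $U_z^*dU_z=\vartheta B-\bar\vartheta B^*$ plus a term commuting with $\sigma_x$, where the one-form $\vartheta$ equals $dz$ at $z=0$. It follows that $H_{x,z}(t(x))$ is a positive multiple of $(\bar\vartheta_a\vartheta_b)_{a,b}$. This matrix is not real for small $z$.

On the other hand, for any sequence $(t_j)$ and almost every $x$, the number $t(x)$ is none of the $t_j$. The sum in (\ref{crit}) is then empty, and (iii) fails.
\end{proof}

\begin{remark}\rm
In case (b) the obstruction disappears if $x$ is known. The states are then parametrized by a squeezing parameter $\zeta$ in the unit disc. By $SU(1,1)$ invariance, $H_\zeta(x^2)$ is a constant multiple of $(1-|\zeta|^2)^{-2}\Gr(\zeta)$. This equals $\Gr((\zeta^l/\sqrt l)_{l\ge1})$, so (iii) holds. Thus mixed models with nonzero curvature can have a global approximation.
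\end{remark}

\section{The pure time series}\label{S5}

The classes $\Theta(\alpha,M)$ decrease in $\alpha$, so we assume $1/2<\alpha<1$. Write $|v|_\alpha^2=\sum_l|l|^{2\alpha}\|v_l\|_2^2$ and $\|v\|_{2,\alpha}^2=\|v_0\|_2^2+|v|_\alpha^2$, and let $W^\alpha$ be the corresponding Sobolev space. It is a Banach algebra and is preserved by composition with Lipschitz functions. In particular the symbols (\ref{v}) form a bounded set in $W^\alpha$.

\subsection{The circulant model and white noise}

As in \cite{GNZ10,NS25} we use a circulant approximation. Let $J\subset\mathbb Z$ be an interval of length $m$, and let $C_J(v)$ be the centered Gaussian state with covariance matrix
\[
\frac12\Big(\sum_{p\in\mathbb Z}v_{i-j+pm}\Big)_{i,j\in J}.
\]
Let $\mathcal C_m$ be the resulting experiment. Since $v$ is even, the real Fourier transform, applied to positions and momenta alike, turns $C_J(v)$ into a product of $m$ pure states. Their vectors are proportional to $\exp(\frac12\zeta(\omega_j)\hat a^{*2})|0\rangle$, where $\omega_j=2\pi j/m$.

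\begin{lemma}\label{circ}
If $m-n=o(\sqrt n)$, then $\Delta(\mathcal C_m,\cG_n)\to0$.
\end{lemma}

\begin{proof}
The inner product of the product vectors for $\zeta$ and $\tilde\zeta$ is
\[
\prod_j\big(1-\overline{\zeta(\omega_j)}\tilde\zeta(\omega_j)\big)^{-1/2}=\exp\big(m\ip{F(\zeta^{[m]})}{F(\tilde\zeta^{[m]})}\big).
\]
Here $\zeta^{[m]}$ is the step function equal to $\zeta(\omega_j)$ on the arc $I_j$ of length $2\pi/m$ centered at $\omega_j$. So $\mathcal C_m$ is exactly equivalent to the coherent states with signal $\sqrt mF(\zeta^{[m]})$.

The Sobolev embedding, rescaled to $I_j$, gives
\[
\sup_{I_j}|\zeta-\zeta(\omega_j)|^2\le Cm^{1-2\alpha}\int_{I_j}\int_{I_j}\frac{|\zeta(x)-\zeta(y)|^2}{|x-y|^{1+2\alpha}}\,dx\,dy .
\]
The double integrals sum to at most $CM$. The map $z\mapsto(z^l/\sqrt{2l})_l$ is Lipschitz on $|z|\le1-M^{-1}$. Hence, uniformly in $\zeta$,
\[
\|\sqrt mF(\zeta^{[m]})-\sqrt nF(\zeta)\|\le C\big(m^{1/2-\alpha}+|\sqrt m-\sqrt n|\big)\to0 .\qedhere
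\]
\end{proof}

\subsection{Distance of marginals of pure states}

The relative entropy bound of \cite{NS25} requires states bounded away from purity. The following estimate replaces it.

\begin{lemma}\label{marg}
Let $\Sigma_0/2$ and $\Sigma_1/2$ be covariance matrices of pure centered Gaussian states on finitely many modes, with $\Sigma_i\le c$. Let $\Pi$ project onto the coordinates of a subset of the modes. The marginals on that subset have trace distance at most $C\|\Pi(\Sigma_1-\Sigma_0)\|_2$, where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
The matrices $\Sigma_i$ are positive and symplectic, so $\Sigma_i\ge1/c$. The matrix $Y=\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}$ is also positive and symplectic. Hence
\[
G=\tfrac12\Sigma_0^{1/2}(\log Y)\Sigma_0^{-1/2}
\]
has the form $\Omega K$, where $\Omega$ is the symplectic form and $K$ is symmetric. With $g(y)=\log y/(2(y-1))$ we have
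\[
G=(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}g(Y)\Sigma_0^{-1/2}.
\]
Since $\Pi$ commutes with $\Omega$, this gives $\|\Pi K\|_2\le C\|\Pi(\Sigma_1-\Sigma_0)\|_2$.

The quadratic Hamiltonian $\hat K$ with matrix $K$ takes the first state to the second in unit time. The intermediate pure states $\psi_s$ have $\Sigma_s=\Sigma_0^{1/2}Y^s\Sigma_0^{1/2}\le C$. Write $K=\Pi^\perp K\Pi^\perp+K_1$, so that $\|K_1\|_2\le2\|\Pi K\|_2$. The first summand acts on the modes that are traced out, and does not contribute to the derivative of the marginal. The trace norm of that derivative is thus at most
\[
\big\|[\hat K_1,|\psi_s\rangle\langle\psi_s|]\big\|_1=2\big(\operatorname{Var}_{\psi_s}\hat K_1\big)^{1/2}\le C\|K_1\|_2 ,
\]
by Wick's formula. Now integrate over $s\in[0,1]$.
\end{proof}

\begin{lemma}\label{cut}
Let $v$ be a pure symbol in $W^\alpha$. Let $J_1,\dots,J_q$ be disjoint intervals, $I_r\subset J_r$, and $I=\bigcup_rI_r$. For $i\in I_r$ let $d_i\ge1$ be the distance from $i$ to the complement of $J_r$. Then
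\[
\Big\|S_I(v)-\bigotimes_rC_{J_r}(v)|_{I_r}\Big\|_1\le C|v|_\alpha\Big(\sum_{i\in I}d_i^{-2\alpha}\Big)^{1/2},
\]
where $C$ depends only on $\alpha$ and $\sup_\omega\|v(\omega)\|$.
\end{lemma}

\begin{proof}
Let $i\in I_r$ and $m=|J_r|$. Compare row $i$ of the circulant matrix on $J_r$, extended by zero, with the Toeplitz row $(v_{i-j})_{j\in\mathbb Z}$. The squared norm of the difference is
\[
\sum_{j\notin J_r}\|v_{i-j}\|_2^2+\sum_{j\in J_r}\Big\|\sum_{p\ne0}v_{i-j+pm}\Big\|_2^2 .
\]
In the first sum $|i-j|\ge d_i$, and in the second $|i-j+pm|\ge|p|d_i$. The Cauchy--Schwarz inequality with weights $|i-j+pm|^{2\alpha}$ bounds the total by $Cd_i^{-2\alpha}|v|_\alpha^2$.

Now take a large interval $J$ containing all $J_r$. Apply Lemma \ref{marg} to $C_J(v)$ and to the product of the $C_{J_r}(v)$ with vacuum states on the other modes of $J$. As $J\uparrow\mathbb Z$, the rows $i\in I$ of the circulant matrix on $J$ converge in $\ell^2$ to the Toeplitz rows, by the same estimate. In particular $C_J(v)|_I\to S_I(v)$, and the claim follows.
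\end{proof}

\subsection{Upper and lower informativity bounds}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $b=\lfloor n^{1/4}\rfloor$. Lemma \ref{cut} with $I=[1,n]$ and $J_1=[1-b,n+b]$ gives
\[
\delta(\mathcal C_{n+2b},\mathcal S_n)\le Cb^{1/2-\alpha}.
\]
With Lemma \ref{circ} we get $\delta(\cG_n,\mathcal S_n)\to0$.

For the converse we filter the series until it is close to the vacuum, where joining its two ends costs little. Fix $\alpha'\in(1/2,\alpha)$ and $0<\eta<1$.

\textbf{Step 1.} Call a real even trigonometric polynomial $s$ with values in $SL(2,\R)$ a filter. Its inverse is a filter of the same degree. Write $v^s=s^{-1}v(s^{-1})'$, which is again a pure symbol. We claim that there is a finite set of filters such that each $v$ in our class satisfies $\|v^s-1\|_{2,\alpha'}<\eta$ for one of them.

Let $U(x)$ and $L(x)$ be the upper and lower unipotent $2\times2$ matrices with off-diagonal entry $x$. Put $a=(v^{11})^{1/2}$, where superscripts denote matrix entries. Then $v=ss'$ for
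\[
s=L(v^{12}/v^{11})\,U(a)L(-1/a)U(a)\,U(-1)L(1)U(-1),
\]
because the last six factors multiply to $\operatorname{diag}(a,1/a)$. Approximating each off-diagonal entry in $W^{\alpha'}$ by a real even trigonometric polynomial gives a filter with the required property at $v$. The property is open in $v$. The closure of our class in $W^{\alpha'}$ is a compact set of pure symbols, so the claim follows. Let $q$ bound the degrees of the chosen filters.

\textbf{Step 2.} Heterodyne measurement of the first $N$ modes gives a classical Gaussian sequence with autocovariances $\frac12(v_l+\delta_{l0}1)$. Each $v_l$ can thus be estimated with mean square error $O(1/N)$, uniformly over the class. As $\alpha'<\alpha$, a slowly growing Fourier sum estimates $v$ uniformly consistently in $W^{\alpha'}$. So for some $N$ independent of $n$, these modes yield a random filter $s$ from our finite set such that
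\begin{equation}\label{white}
\|v^s-1\|_{2,\alpha'}\le2\eta\quad\text{with probability at least }1-\eta,
\end{equation}
uniformly in $\zeta$.

Let $I_1=[1,N]$ and $I_2=[N+2b+1,n]$, and enlarge each by $b$ sites on both sides to get $J_1$ and $J_2$. Lemma \ref{cut}, applied jointly and separately, gives
\[
\|S_{I_1\cup I_2}(v)-S_{I_1}(v)\otimes S_{I_2}(v)\|_1\le Cb^{1/2-\alpha}.
\]
Up to this error, the measurement leaves the modes in $I_2$ in the state $S_{I_2}(v)$.

\textbf{Step 3.} Let $J$ be $I_2$ with $q$ sites removed at each end. The observables
\[
\tilde R_j=\sum_l(s^{-1})_lR_{j-l},\qquad j\in J,
\]
involve only modes in $I_2$. They are canonical pairs, because $s^{-1}$ is even and symplectic at each frequency. A Gaussian unitary followed by a partial trace therefore takes $S_{I_2}(v)$ exactly to $S_J(v^s)$.

Suppose the event in (\ref{white}) occurs. Lemma \ref{cut}, with $I=J_1=J$ and exponent $\alpha'$, gives
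\[
\|S_J(v^s)-C_J(v^s)\|_1\le C|v^s|_{\alpha'}\le C\eta ,
\]
where $C$ depends only on $\alpha'$. Finally, the circulant matrix on $J$ with symbol $s$ is symplectic, and its Gaussian unitary takes $C_J(v^s)$ exactly to $C_J(v)$.

We have shown that $\limsup_n\delta(\mathcal S_n,\mathcal C_{|J|})\le C\eta$. Since $n-|J|=O(n^{1/4})$, Lemma \ref{circ} gives $\limsup_n\delta(\mathcal S_n,\cG_n)\le C\eta$. Now let $\eta\to0$.
\end{proof}

\appendix
\section{Appendix: Facts about Gaussian shifts}

For the standard Gaussian operations used here see \cite{We12}.

\begin{lemma}\label{A1}
\begin{itemize}
\item[(i)] $\|\Phi(T,u)-\Phi(T,u')\|_1\le3\|u-u'\|$.
\item[(ii)] Each of the following operations gives an equivalent experiment: adding a constant to the signal; adjoining or dropping modes with zero signal; applying a unitary matrix to the signals of modes with equal $t$; applying a real orthogonal map to the signals of the classical modes.
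\item[(iii)] For finitely many modes with all $t_j<1$, the information measure of $u\mapsto\Phi(T,u)$ at zero is $m_T$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\tau_t^{1/2}$ is proportional to $\tau_{\sqrt t}$, a Gaussian integral gives
\[
\Tr\Phi(t,w)^{1/2}\Phi(t,w')^{1/2}=e^{-|w-w'|^2}.
\]
For $t=1$ the Hellinger affinity has the same value. Affinities multiply under tensor products, and $\|\rho-\sigma\|_1\le2\|\rho^{1/2}-\sigma^{1/2}\|_2$. This gives (i).

In (ii), displacements and beam splitters realize the stated maps, and beam splitters leave a product of equal thermal states invariant. Infinitely many modes are handled by truncation, using (i).

For (iii), the derivative for one mode is $[z\hat a^*-\bar z\hat a,\tau_t^{1/2}]$. Its entries at the positions $(l+1,l)$ have eigenvalue ratio $t$, and their squared moduli sum to
\[
|z|^2(1-t)(1-\sqrt t)^2\sum_{l\ge0}(l+1)t^l=|z|^2/c(t)=|w|^2 .
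\]
The entries at $(l,l+1)$ are their conjugates, and different modes contribute to different entries.
\end{proof}

\begin{lemma}\label{A2}
For $t,t'\in[0,1]$ put
\[
\kappa(t,t')=\frac{1+\sqrt t}{1+\sqrt{t'}}\,\min\big(1,\sqrt{t'/t}\,\big),
\]
where the minimum is $1$ if $t=0$. For $0\le\kappa\le\kappa(t,t')$ there is a channel which takes $\Phi(t,w)$ to $\Phi(t',\kappa w)$ for all $w\in\C$.
\end{lemma}

\begin{proof}
Let $t,t'<1$, with thermal photon numbers $N=t/(1-t)$ and $N'=t'/(1-t')$. Attenuation or amplification with gain $g$, followed by additive noise, multiplies the displacement by $\sqrt g$. It produces any $N'$ with $N'\ge gN$ and $N'+1\ge g(N+1)$. Take $g=\kappa^2c(t')/c(t)$. Since
\[
\frac N{c(t)}=\frac t{(1+\sqrt t)^2},\qquad\frac{N+1}{c(t)}=\frac1{(1+\sqrt t)^2},
\]
the two conditions amount to $\kappa\le\kappa(t,t')$.

If $t<t'=1$, heterodyne measurement gives $w$ plus complex normal noise of variance $(1+\sqrt t)^{-2}$. Multiply by $\kappa$ and add noise to reach variance $1/4$. If $t'<t=1$, prepare the coherent state with amplitude $\kappa c(t')^{1/2}(w+\xi)$. The result has thermal photon number $\kappa^2c(t')/4\le N'$, and we again add noise. If $t=t'=1$, multiply by $\kappa$ and add noise.
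\end{proof}

\begin{thebibliography}{YMST24}

\bibitem[An88]{An88} T. Ando. Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$. \emph{Math. Z.} 197 (1988), 403--409.

\bibitem[BGN18]{BGN18} C. Butucea, M. Gu\c{t}\u{a} and M. Nussbaum. Local asymptotic equivalence of pure states ensembles and quantum Gaussian white noise. \emph{Ann. Statist.} 46 (2018), 3676--3706.

\bibitem[Ca53]{Ca53} E. Calabi. Isometric imbedding of complex manifolds. \emph{Ann. of Math.} 58 (1953), 1--23.

\bibitem[CV20]{CV20} E. Carlen and A. Vershynina. Recovery map stability for the data processing inequality. \emph{J. Phys. A} 53 (2020), 035204.

\bibitem[DL02]{DL02} G. D'Ambra and A. Loi. A symplectic version of Nash $C^1$-isometric embedding theorem. \emph{Differential Geom. Appl.} 16 (2002), 167--179.

\bibitem[GJ07]{GJ07} M. Gu\c{t}\u{a} and A. Jen\v{c}ov\'a. Local asymptotic normality in quantum statistics. \emph{Comm. Math. Phys.} 276 (2007), 341--379.

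\bibitem[GJK08]{GJK08} M. Gu\c{t}\u{a}, B. Janssens and J. Kahn. Optimal estimation of qubit states with continuous time measurements. \emph{Comm. Math. Phys.} 277 (2008), 127--160.

\bibitem[GK06]{GK06} M. Gu\c{t}\u{a} and J. Kahn. Local asymptotic normality for qubit states. \emph{Phys. Rev. A} 73 (2006), 052108.

\bibitem[GKG26]{GKG26} F. Girotti, J. Kiukas and M. Gu\c{t}\u{a}. Asymptotic statistical theory of irreducible quantum Markov chains. arXiv:2603.20761, 2026.

\bibitem[GN98]{GN98} I. Grama and M. Nussbaum. Asymptotic equivalence for nonparametric generalized linear models. \emph{Probab. Theory Related Fields} 111 (1998), 167--214.

\bibitem[GNZ10]{GNZ10} G. Golubev, M. Nussbaum and H. Zhou. Asymptotic equivalence of spectral density estimation and Gaussian white noise. \emph{Ann. Statist.} 38 (2010), 181--214.

\bibitem[KG09]{KG09} J. Kahn and M. Gu\c{t}\u{a}. Local asymptotic normality for finite dimensional quantum systems. \emph{Comm. Math. Phys.} 289 (2009), 597--652.

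\bibitem[LC75]{LC75} L. Le Cam. On local and global properties in the theory of asymptotic normality of experiments. In \emph{Stochastic Processes and Related Topics}, Academic Press, 1975, 13--54.

\bibitem[LN24]{LN24} S. Lahiry and M. Nussbaum. Minimax estimation of low-rank quantum states and their linear functionals. \emph{Bernoulli} 30 (2024); arXiv:2111.03279.

\bibitem[Mu78]{Mu78} F. Murat. Compacit\'e par compensation. \emph{Ann. Scuola Norm. Sup. Pisa} 5 (1978), 489--507.

\bibitem[Na54]{Na54} J. Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem[NS25]{NS25} M. Nussbaum and A. Szko{\l}a. Asymptotic inference in a stationary quantum time series. arXiv:2512.01026, 2025.

\bibitem[Nu96]{N96} M. Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} 24 (1996), 2399--2430.

\bibitem[Pe88]{Pe88} D. Petz. Sufficiency of channels over von Neumann algebras. \emph{Quart. J. Math. Oxford} 39 (1988), 97--108.

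\bibitem[PS72]{PS72} K. R. Parthasarathy and K. Schmidt. \emph{Positive Definite Kernels, Continuous Tensor Products, and Central Limit Theorems of Probability Theory}. Lecture Notes in Math. 272, Springer, 1972.

\bibitem[We12]{We12} C. Weedbrook et al. Gaussian quantum information. \emph{Rev. Mod. Phys.} 84 (2012), 621--669.

\bibitem[YMST24]{YMST24} K. Yamaguchi, Y. Mitsuhashi, T. Shitara and H. Tajima. Quantum geometric tensor determines the pure-state i.i.d. conversion rate in the resource theory of asymmetry for any compact Lie group. arXiv:2411.04766, 2024.

\bibitem[YT26]{YT26} K. Yamaguchi and H. Tajima. Quantifying symmetry breaking with metric adjusted quantum geometric tensors. arXiv:2609.11926, 2026.

\end{thebibliography}
\end{document}
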